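# Conditional stability of viscous shocks without localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a Lax or undercompressive shock profile, of any amplitude, of a quasilinear parabolic system of conservation laws, with $p\ge0$ unstable eigenvalues. Under the usual Evans function hypotheses, we prove that every solution that stays $H^1$-close to the translates of the profile converges to the set of translates in $H^1$. The corresponding data form a smooth manifold of codimension $p$, which is the unique translation-invariant center stable manifold. No weight, integrability or entropy is assumed. For $p=0$, spectral stability thus implies asymptotic orbital stability in $H^1$.

## 1. Introduction

### 1.1 Setting

Let $\bar u(x)$ be a nonconstant stationary solution, with limits $u_\pm$ at $\pm\infty$, of
$$u_t+f(u)_x=(b(u)u_x)_x,\qquad x\in\mathbb R,\quad u\in\mathbb R^n. \tag{1}$$
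The linearized operator is
$$Lv=(Bv_x-Av)_x,\qquad B=b(\bar u),\quad Av=df(\bar u)v-(db(\bar u)v)\bar u'.$$
Put $A_\pm=df(u_\pm)$ and $B_\pm=b(u_\pm)$. We assume:

* **(H0)** $f,b\in C^{k+2}$, where $2\le k\le\infty$.
* **(H1)** $\operatorname{Re}\sigma(b)>0$ on the closure of the range of $\bar u$.
* **(H2)** The eigenvalues $a_j^\pm$ of $A_\pm$ are real, simple and nonzero.
* **(H3)** $\operatorname{Re}\sigma(-i\xi A_\pm-\xi^2B_\pm)\le-c\xi^2$ for all $\xi\in\mathbb R$, with $c>0$.
* **(D1)** $L$ has no nonzero imaginary eigenvalue.
* **(D2)** The Evans function of $L$, recalled in §3, has a simple zero at $\lambda=0$.

These are hypotheses of Zumbrun [Z, Theorem 1.4] in the Lax and undercompressive cases ($\ell=1$ there). We do not need his (H4) and (H5).

Let $\Pi_u$ be the spectral projection of $L$ for $\operatorname{Re}\lambda>0$. Let $\Sigma_u$ be its range, $p=\dim\Sigma_u$, and $\Sigma_{cs}=H^1\cap\ker\Pi_u$. A *solution* on $[0,T]$ is a function $u$ satisfying (1) with
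$$u-\bar u\in\mathbb E_T:=L^2(0,T;H^2)\cap H^1(0,T;L^2)\subset C([0,T];H^1).$$
The distance to the translates of the profile is $d(u)=\inf_a|u-\bar u(\cdot-a)|_{H^1}$.

### 1.2 Previous results

**Conditional stability.** Zumbrun [Z] constructs a Lipschitz center stable manifold in $H^2$, without uniqueness. He proves stability for those perturbations $v_0$ on it for which $|(1+x^2)^{3/4}v_0|_{H^4}$ is small. For Lax shocks of semilinear systems and of gas dynamics, smallness in $L^1\cap H^s$ suffices [Z2]. Differentiable center stable manifolds for quasilinear parabolic problems are constructed in [LPS].

**Stability for $p=0$ at arbitrary amplitude.** After [ZH, MaZ, HZ], the best general result I know is that of Yang and Zumbrun [YZ]. They treat Lax and undercompressive shocks with data small in $L^1\cap H^4$, and remark that $L^1\cap H^1$ suffices in the strictly parabolic case. All these arguments rely on decay rates that come from small $L^1$ norm.

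**Data that are not integrable.** Here the known results for systems use $a$-contraction [KVW]. Kwon, Meng and Vasseur [KMV] prove stability under small $H^1$ perturbations for general genuinely nonlinear systems with a convex entropy. The shock must be a *weak* Lax shock of an *extremal* family. Large shocks of certain scalar equations are treated in [VWZ], but $a$-contraction can fail for large viscous shocks [BC].

### 1.3 The new result

**Theorem 1.** *Assume (H0)–(H3), (D1) and (D2). There are $0<\varepsilon<\delta$ and $C$ with the following properties. Let $\mathcal M$ be the set of $u_0$ with $d(u_0)<\varepsilon$ whose solution is global and satisfies $d(u(t))<\delta$ for all $t\ge0$.*

**(a) Stability.** *For every $u_0\in\mathcal M$ there is $\alpha\in C^1[0,\infty)$ such that $v(t,x)=u(t,x+\alpha(t))-\bar u(x)$ satisfies*
$$\sup_{t\ge0}|v|_{H^1}^2+\int_0^\infty\big(|v_x|_{H^1}^2+\dot\alpha^2\big)\,dt+\sup_x\int_0^\infty|v(t,x)|^2\,dt\le C\,d(u_0)^2. \tag{2}$$
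*Moreover, as $t\to\infty$,*
$$|v(t)|_{H^1}\to0,\qquad \dot\alpha(t)\to0,\qquad \alpha(t)=o(\sqrt t). \tag{3}$$
*If $d(u_0)<\varepsilon$ and $u_0\notin\mathcal M$, then $d(u(t))$ reaches $\delta$ in finite time.*

**(b) Structure.** *$\mathcal M$ is a translation-invariant $C^k$ submanifold of $\bar u+H^1$ of codimension $p$, tangent to $\Sigma_{cs}$ at $\bar u$. This includes $k=\infty$. If $p=0$, then $\mathcal M=\{d<\varepsilon\}$.*

**(c) Uniqueness.** *Let $\mathcal N\subset\bar u+H^1$ be translation invariant. Suppose that the time-one map sends the points of $\mathcal N$ with small $d$ into $\mathcal N$, and that $|\Pi_uw|=o(|w|_{H^1})$ as $w\to0$ with $\bar u+w\in\mathcal N$. Then all points of $\mathcal N$ with sufficiently small $d$ lie in $\mathcal M$. In particular, every translation-invariant center stable manifold coincides with $\mathcal M$ near the translates of $\bar u$.*

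So stability holds on the whole center stable manifold, whereas [Z] obtains it on a strongly localized subset. To my knowledge the theorem is new even for Lax shocks with $p=0$. It removes the $L^1$ hypothesis of [YZ]. Given the spectral hypotheses, it needs none of the restrictions of [KMV] on amplitude, family, genuine nonlinearity or entropy.

For localized data, [Z] and [YZ] also give decay rates and a bounded phase. Section 7 shows that both are false for $H^1$ data, that the exponent $1/2$ in (3) is optimal, and that the theorem fails for overcompressive shocks. We do not treat degenerate viscosity, and our $\varepsilon$ depends on the profile.

### 1.4 Method

For $H^1$ data there is no uniform decay rate in $L^2$, and we do not treat the quadratic flux as a perturbation. The proof combines three estimates.

1. The global norm of the perturbation is controlled by the data and by its norm near the shock.
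2. The norm near the shock is controlled by the data and by the flux of the *incoming* characteristic fields at a large distance $R$. This is where the Evans condition enters.
3. That flux is controlled by the data, up to a fraction of the global norm which tends to zero as $R\to\infty$.

Several tools are borrowed. The interaction functional in Step 4 below is of Glimm–Bony type; He, Huang, Liu and Xu [HHLX] use the same quartic functional for weak rarefaction waves with identity viscosity. Monotone characteristic weights go back to Goodman [G], and the use of resolvent estimates with Plancherel's theorem for shocks to Kreiss and Kreiss [KK]. The matrix $K$ in Step 2 is a Kawashima-type corrector. The last term of (2) is an $L^2$ relative of the vertical estimate of [YZ].

## 2. Preliminaries

We write $|\cdot|_q$ for the $L^q(\mathbb R)$ norm. Let $l_j^\pm$ be left eigenvectors of $A_\pm$. Let $\beta_j^\pm$ be the diagonal entries of $B_\pm$ in an eigenbasis of $A_\pm$. The field $j$ is *incoming* on the side $\pm$ if $\pm a_j^\pm<0$.

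We use the following standard facts [He, ZH].

* By (H2) and (H3), $\beta_j^\pm>0$ and $B_\pm^{-1}A_\pm$ has no imaginary eigenvalue. Hence $\bar u$ converges exponentially to $u_\pm$, with its derivatives.
* $L$, with domain $H^2$, generates an analytic semigroup on $L^2$, and $L\bar u'=0$.
* The spectrum of $L$ in $\{\operatorname{Re}\lambda\ge0\}\setminus\{0\}$ consists of eigenvalues of finite multiplicity. There are finitely many by (D2), and none is imaginary by (D1). Their generalized eigenfunctions for $L$ and $L^*$ decay exponentially.
* Consequently $e^{tL}(I-\Pi_u)$ has norm $O(e^{\gamma t})$ on $L^2$ and on $H^1$, for every $\gamma>0$.

Fix $\omega(x)=e^{-\theta|x|}$, with $\theta>0$ so small that all the exponentially decaying quantities above are $O(\omega^2)$. Put
$$|v|_{\rm loc}=\sum_{m=0}^2|\omega\,\partial_x^mv|_2.$$

**Phase condition.** Since $\bar u'\notin\Sigma_u$, there is $\psi\in C_c^\infty$ with $\langle\psi,\bar u'\rangle=1$ and $\psi\perp\Sigma_u$. Set
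$$\Pi_0=\bar u'\langle\psi,\cdot\rangle,\qquad P=I-\Pi_0-\Pi_u,\qquad \mathcal H=\{v\in H^1:\langle\psi,v\rangle=0\}.$$
Then $\Pi_0\Pi_u=\Pi_u\Pi_0=0$. All three projections are bounded for $|\cdot|_{\rm loc}$.

The equation $\langle\psi(\cdot-a),u\rangle=\langle\psi,\bar u\rangle$ is smooth in $(a,u)\in\mathbb R\times(\bar u+L^2)$. For small $d(u)$, the implicit function theorem gives a smooth, translation-equivariant solution $a=\alpha(u)$ such that
$$v[u]:=u(\cdot+\alpha(u))-\bar u\in\mathcal H,\qquad d(u)\le|v[u]|_{H^1}\le Cd(u).$$

Along a solution with small $d$, put $v(t)=v[u(t)]$, $\alpha(t)=\alpha(u(t))$ and $s=\dot\alpha$. Then $v\in\mathbb E_T$ and
$$v_t-Lv=s\bar u'+N_x,\qquad N=Q(v)+sv,\qquad\langle\psi,v\rangle=0, \tag{4}$$
where
$$\begin{aligned}Q(v)={}&-[f(\bar u+v)-f(\bar u)-df(\bar u)v]+[b(\bar u+v)-b(\bar u)]v_x\\&+[b(\bar u+v)-b(\bar u)-db(\bar u)v]\bar u'.\end{aligned}$$
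Pairing (4) with $\psi$ gives
$$s\,(1+\langle\psi,v_x\rangle)=\langle\psi',Bv_x-Av+Q(v)\rangle.$$
So $s$ is continuous, and
$$|s|\le C(|\omega v|_2+|\omega v_x|_2). \tag{5}$$

**Lemma 2 (local theory).** *If $d(u_0)$ is small, there is a unique solution on $[0,1]$, and $d(u(t))\le Cd(u_0)$ there. The map*
$$S(w_0)=v[u(1)],\qquad u(0)=\bar u+w_0,$$
*is $C^{k+1}$ from a neighborhood of $0$ in $H^1$ to $\mathcal H$, and $DS(0)=(I-\Pi_0)e^L$.*

*Proof.* Generators of analytic semigroups on Hilbert spaces have maximal $L^2$ regularity [dS]. That is, $w\mapsto(w_t-Lw,w(0))$ is an isomorphism from $\mathbb E_1$ to $L^2_{t,x}\times H^1$.

With $u=\bar u+w$ we have
$$Lw+Q(w)_x=b(u)u_{xx}+(db(u)u_x)u_x-df(u)u_x.$$
The norm of $\mathbb E_1$ controls $w$ in $L^\infty_{t,x}$ and $w_x$ in $L^4_{t,x}$. Hence $w\mapsto Q(w)_x$ is $C^{k+1}$ from a ball of $\mathbb E_1$ to $L^2_{t,x}$, with derivative zero at $0$. The implicit function theorem solves
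$$w_t=Lw+Q(w)_x+c(\bar u'+w_x),\qquad w(0)=w_0,$$
with $C^{k+1}$ dependence on small $(w_0,c)\in H^1\times\mathbb R$.

The case $c=0$ gives existence and the bound. Uniqueness follows from the same contraction estimate on short intervals. For general $c$, we have $w(t,x)=u(t,x+ct)-\bar u(x)$; this is Angenent's parameter trick [A]. So $S(w_0)$ is $w(1)$ evaluated at $c=\alpha(u(1))$, and it is $C^{k+1}$. Finally, $DS(0)w_0$ lies in $\mathcal H$ and differs from $e^Lw_0$ by a multiple of $\bar u'$. ∎

## 3. A linear estimate

In the following norm, only the incoming components are measured in $L^1$:
$$|g|_*=|g|_2+\sum_\pm\ \sum_{j\text{ incoming}}|l_j^\pm g|_{L^1(\mathbb R_\pm)}.$$
Fix $\gamma_0>0$ smaller than the real part of every unstable eigenvalue.

**Lemma 3.** *Uniformly for $0<\operatorname{Re}\lambda\le\gamma_0$,*
$$|P(\lambda-L)^{-1}g|_{\rm loc}\le C|g|_*.$$

*Proof.* Away from $\lambda=0$, the resolvent is uniformly bounded from $L^2$ to $H^2$ in this strip, by (D1) and sectoriality. The operator $\Pi_u(\lambda-L)^{-1}$ is so bounded in the whole strip. It remains to bound $(I-\Pi_0)v$, where $v=(\lambda-L)^{-1}g$ and $|\lambda|$ is small.

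The vector $W=(v,Bv'-Av)$ solves
$$W'=\mathbb A(x,\lambda)W-(0,g),\qquad \mathbb A=\begin{pmatrix}B^{-1}A&B^{-1}\\ \lambda I&0\end{pmatrix}.$$
The coefficients converge exponentially to limits $\mathbb A_\pm(\lambda)$. The conjugation lemma [MeZ] provides matrices $\Theta_\pm(x,\lambda)=I+O(e^{-c|x|})$ on $\mathbb R_\pm$, analytic in $\lambda$ near $0$ and with bounded inverses, such that $Z=\Theta_\pm^{-1}W$ solves
$$Z'=\mathbb A_\pm(\lambda)Z-\Theta_\pm^{-1}(0,g).$$

*The modes.* We drop the index $\pm$. The limiting matrix has $n$ fast eigenvalues, close to those of $B^{-1}A$ and so away from the imaginary axis.

At $\lambda=0$ its remaining eigenvalue $0$ is semisimple, with projection $(W_1,W_2)\mapsto(-A^{-1}W_2,W_2)$. In the coordinate $W_2$, the first-order perturbation on this eigenspace is $-\lambda A^{-1}$. The eigenvalues of $A^{-1}$ are simple. Hence the $n$ slow eigenvalues $\mu_j(\lambda)$ and their projections $\pi_j(\lambda)$ are analytic, and
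$$|\pi_j(\lambda)(0,g)|\le C(|l_jg|+|\lambda||g|). \tag{6}$$
Since $\lambda$ is an eigenvalue of $\mu_j^2B-\mu_jA$, we have $\lambda=-a_j\mu_j+\beta_j\mu_j^2+O(\mu_j^3)$. For small $\lambda$ with $\operatorname{Re}\lambda\ge0$, this gives
$$\operatorname{Re}(-a_j\mu_j)=\operatorname{Re}\big(\lambda-\beta_j\lambda^2/a_j^2\big)+O(|\lambda|^3)\ge c|\lambda|^2. \tag{7}$$
Thus, as $|x|\to\infty$, the incoming slow modes grow and the other slow modes decay. Let $\pi_{\rm gr}^\pm$ and $\pi_{\rm dec}^\pm$ be the projections onto all growing and all decaying modes. They are analytic near $\lambda=0$, and each has rank $n$ by (H1) and (H3).

*Bounds on the half-lines.* Since $Z\in H^1$, an incoming mode on $\mathbb R_+$ satisfies
$$\pi_jZ(x)=\int_x^\infty e^{\mu_j(x-x')}\pi_j\Theta_+^{-1}(x')(0,g(x'))\,dx'.$$
By (6) and (7),
$$|\pi_jZ(x)|\le C\int_x^\infty\Big(|l_jg|+\big(|\lambda|e^{-c|\lambda|^2(x'-x)}+e^{-cx'}\big)|g|\Big)dx'\le C|g|_*.$$
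The last step uses that $|\lambda|e^{-c|\lambda|^2x}$ is bounded in $L^2(\mathbb R_+)$ uniformly in $\lambda$. The fast growing modes are bounded by $C|g|_2$ in the same way, and $\mathbb R_-$ is symmetric. Hence
$$|\pi_{\rm gr}^\pm Z(x)|\le C|g|_*. \tag{8}$$
Integrating the decaying modes from $x=0$ gives
$$|\pi^\pm_{\rm dec}Z(x)|\le C\big(|W(0)|+|x|^{1/2}|g|_2\big).$$
Using the equation to bound $v''$, we conclude that
$$|v|_{\rm loc}\le C(|W(0)|+|g|_*). \tag{9}$$

*Matching at $x=0$.* Let the columns of $\mathcal B_\pm(\lambda)$ be an analytic basis of $\Theta_\pm(0,\lambda)\operatorname{ran}\pi_{\rm dec}^\pm(\lambda)$. Put $\mathcal D=(\mathcal B_+,-\mathcal B_-)$. The Evans function is $\det\mathcal D(\lambda)$, up to a nonvanishing analytic factor.

The function $(\bar u',0)$ solves the homogeneous system at $\lambda=0$ and decays at both ends. So there is $c^0=(c^0_+,c^0_-)$ with $\mathcal B_\pm(0)c_\pm^0=(\bar u'(0),0)$. By (D2), $c^0$ spans $\ker\mathcal D(0)$, and $|\mathcal D(\lambda)^{-1}|\le C/|\lambda|$.

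By (8), $W(0)=\mathcal B_\pm(\lambda)c_\pm+O(|g|_*)$ for some $\mathbf c=(c_+,c_-)$. Then $\mathcal D(\lambda)\mathbf c=O(|g|_*)$. It follows that $|\lambda\mathbf c|\le C|g|_*$, and therefore $\mathcal D(0)\mathbf c=O(|g|_*)$. Thus $\mathbf c=\kappa c^0+O(|g|_*)$ for a scalar $\kappa$ with $|\lambda\kappa|\le C|g|_*$. This yields
$$W(0)=\kappa(\bar u'(0),0)+O(|g|_*).$$

Now $\tilde v=v-\kappa\bar u'$ solves $(\lambda-L)\tilde v=g-\lambda\kappa\bar u'$. Applying (9) to it gives $|\tilde v|_{\rm loc}\le C|g|_*$. Since $(I-\Pi_0)v=(I-\Pi_0)\tilde v$, the lemma follows. ∎

For functions on $[0,T]\times\mathbb R$ we use the following notation:

* $\|g\|$ is the $L^2_{t,x}$ norm, and $\|g\|_J$ is the $L^2([0,T]\times J)$ norm;
* $\|g\|_{\rm loc}$ is the $L^2(0,T)$ norm of $|g(t)|_{\rm loc}$;
* $\displaystyle\|g\|_*=\|g\|+\sum_\pm\sum_{j\text{ incoming}}\int_{\mathbb R_\pm}|l_j^\pm g(\cdot,x)|_{L^2(0,T)}\,dx$.

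**Corollary 4.** *Let $U\in\mathbb E_T$ satisfy $U(0)=0$ and $U_t-LU=s(t)\bar u'+g$, with $s\in L^2(0,T)$. Then $\|PU\|_{\rm loc}\le C\|g\|_*$, with $C$ independent of $T$.*

*Proof.* Extend $g$ by zero. Since $Pe^{tL}\bar u'=0$, on $[0,T]$ we have
$$PU(t)=\int_0^tPe^{(t-\tau)L}g(\tau)\,d\tau.$$
The right side is defined for all $t\ge0$ and grows subexponentially. For $\operatorname{Re}\lambda=\gamma\in(0,\gamma_0]$, its Laplace transform is $P(\lambda-L)^{-1}\hat g(\lambda)$.

Apply Lemma 3 and Plancherel's theorem. For the $L^1$ terms, use Minkowski's inequality $|\cdot|_{L^2_\lambda L^1_x}\le|\cdot|_{L^1_xL^2_\lambda}$. This gives $\|e^{-\gamma t}PU\|_{\rm loc}\le C\|g\|_*$. Let $\gamma\to0$. ∎

## 4. The nonlinear a priori estimate

For a solution of (4) on $[0,T]$, define
$$X=X(T)=\sup_{[0,T]}|v|_{H^1}+\|v_x\|+\|v_{xx}\|+\sup_{a\in\mathbb R}\|v\|_{[a,a+1]},$$
$$\Lambda=\|v\|_{\rm loc},\qquad E_0=|v(0)|_{H^1}.$$

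**Proposition 5.** *There are $\delta_1>0$ and $C_1\ge1$, independent of $T$, such that $\sup_{[0,T]}|v|_{H^1}\le\delta_1$ implies*
$$X(T)\le C_1\big(E_0+|\Pi_uv(T)|_2\big). \tag{10}$$

It suffices to prove (10) under the hypothesis $X(T)\le\varepsilon_1$, for some fixed $\varepsilon_1>0$. Indeed, $X$ is continuous in $T$ and $X(0)=E_0$. If $\delta_1$ is small, the right side of (10) is at most $\varepsilon_1/2$ at every intermediate time. So $X$ cannot reach $\varepsilon_1$.

We therefore assume that $X$ is small. **The constants in $\lesssim$ do not depend on $T$ or on the parameters $r,R$ below.**

We have $\Lambda\lesssim X$, and $\|v\|_J\lesssim|J|^{1/2}X$ for intervals of length $|J|\ge1$. Also
$$|Q_x|\lesssim|v||v_{xx}|+|v_x|^2+|v||v_x|+\omega|v|^2,\qquad |v_x|_4^2\lesssim|v|_\infty|v_{xx}|_2.$$
Together with (5), these give
$$|s|_{L^2(0,T)}\lesssim\Lambda,\qquad\|N_x\|\lesssim X^2. \tag{11}$$
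Put $Y=E_0+\Lambda+X^2$, so that $Y\lesssim X$.

Steps 1–6 concern the side $x>0$; the other side follows by reflection. In these steps we use coordinates in which $A_+=\operatorname{diag}(a_j)$, and we write $\beta=\operatorname{diag}(\beta_j^+)$.

### Step 1. Second derivatives

Take a smooth $\chi$ with values in $[0,1]$, equal to $0$ for $x\le-1$ and to $1$ for $x\ge0$. Let $L_+=B_+\partial_x^2-A_+\partial_x$. Then $V=\chi v$ solves, on the whole line,
$$V_t-L_+V=(\chi N)_x+h,\qquad h=\chi Lv-L_+(\chi v)+s\chi\bar u'-\chi'N. \tag{12}$$
Here $|h|\lesssim\omega^2(|v|+|v_x|+|v_{xx}|+|s|)$, so
$$\|\omega^{-1}h\|\lesssim\Lambda. \tag{13}$$

We have $|e^{t(-i\xi A_+-\xi^2B_+)}|\le Ce^{-c\xi^2t}$. For small $|\xi|$ this follows from (H3), because $A_+-i\xi B_+$ is uniformly diagonalizable. For $|\xi|\ge\xi_0$ it holds because the matrices $-B_+-i\tau A_+$, $|\tau|\le1/\xi_0$, form a compact family of stable matrices.

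Take the Fourier transform of (12) in $x$, and apply Young's inequality in $t$ to Duhamel's formula. We obtain
$$\sup_t|V_x|_2+\|V_{xx}\|\lesssim E_0+\|(\chi N)_x+h\|\lesssim Y. \tag{14}$$

### Step 2. Diagonalization at scale $r$

Define $K_{jj}=0$ and $K_{ij}=(B_+)_{ij}/(a_j-a_i)$ for $i\ne j$. Then $A_+K-KA_+=\beta-B_+$.

Let $\rho\ge0$ be smooth, supported in $[-1,1]$, with integral one. For $r\ge1$, set $\rho_r=r^{-1}\rho(\cdot/r)$ and
$$y=y^r=\rho_r*(V+KV_x).$$
Thus $y$ is the convolution of $V$ with a kernel of size $O(1/r)$ supported in $[-r,r]$. It follows that $|y(0)|_2\lesssim E_0$ and
$$\sup_t\big(|y|_2+|y|_\infty\big)+\|y_x\|+\sup_x|y(\cdot,x)|_{L^2(0,T)}\lesssim X. \tag{15}$$
From $|\rho_r*g-g|_2\le r|g_x|_2$ we also get
$$|y-V|_2\lesssim r|V_x|_2,\qquad|y_x-V_x|_2\lesssim r|V_{xx}|_2. \tag{16}$$

Let $q(y)=-[f(u_++y)-f(u_+)-A_+y]$. Apply $\rho_r*(I+K\partial_x)$ to (12). By the choice of $K$,
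$$y_t+A_+y_x-\beta y_{xx}=q(y)_x+F_x+H, \tag{17}$$
where $H=\rho_r*h$, $F=F'+F''$, and
$$F'=\rho_r*[(KB_+-\beta K)V_{xx}+Kh],\qquad F''=\rho_r*[\chi N+K(\chi N)_x]-q(y).$$

By (13) and (14), $\|F'\|\lesssim Y$. Using instead $|\partial_x\rho_r|_1\lesssim r^{-1}$, $|\rho_r|_2\lesssim r^{-1/2}$ and $|h|_1\lesssim|\omega^{-1}h|_2$, we get $\|F'\|\lesssim r^{-1/2}X$.

Next write
$$F''=K\rho_r*(\chi N)_x+[\rho_r*(\chi N)-\chi N]+[\chi N-q(V)]+[q(V)-q(y)].$$
Since $\|(\chi N)_x\|\lesssim X^2$, the first two terms have norm $\lesssim rX^2$. The third is pointwise $O(|v||v_x|+|s||v|+\omega|v|^2)$, so it has norm $\lesssim X^2$. The fourth has norm $\lesssim X\|V-y\|\lesssim rX^2$. Therefore
$$\|F\|\lesssim\min\big(Y,\,r^{-1/2}X\big)+rX^2. \tag{18}$$

### Step 3. A balance law for each field

Define
$$\mathcal I=\mathcal I(y)=\sum_{i\ne j}|y_iy_j|,\qquad G=|F|^2+|y||H|+\mathcal I\,|y_x|.$$
Let $\eta$ be smooth, with $\eta(0)=\eta'(0)=0$ and $0\le\eta''\le1$. We claim that, for each $j$,
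$$\partial_t\eta(y_j)+\partial_x\big(a_j\eta(y_j)+J_j\big)=M_j, \tag{19}$$
where, with constants independent of $\eta$,
$$\begin{gathered}|J_j|\lesssim|y_j|(|y_x|+|F|)+Xy_j^2,\qquad|M_j|\lesssim|y_x|^2+G,\\ M_j\le-\tfrac12\beta_j\eta''(y_j)(\partial_xy_j)^2+CG.\end{gathered} \tag{20}$$

To see this, fix $j$ and let $\mathbf e_j$ be the $j$th basis vector. Put $\gamma_i(\sigma)=\eta'(\sigma)\,\partial_iq_j(\sigma\mathbf e_j)$. Since $dq(0)=0$,
$$|\gamma_i(\sigma)|\lesssim\sigma^2,\qquad|\gamma_i'(\sigma)|\lesssim|\sigma|,\qquad\eta'(y_j)\,\partial_iq_j(y)=\gamma_i(y_j)+O(\mathcal I).$$
Hence the function
$$\Gamma_j=\int_0^{y_j}\gamma_j(\sigma)\,d\sigma+\sum_{i\ne j}\gamma_i(y_j)\,y_i$$
satisfies
$$|\Gamma_j|\lesssim|y|\,y_j^2,\qquad\eta'(y_j)\,\partial_xq_j(y)=\partial_x\Gamma_j+O(\mathcal I|y_x|).$$
Multiplying the $j$th equation of (17) by $\eta'(y_j)$ gives (19), with
$$J_j=-\eta'(y_j)(\beta_j\partial_xy_j+F_j)-\Gamma_j,$$
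$$M_j=-\eta''(y_j)\,\partial_xy_j\,(\beta_j\partial_xy_j+F_j)+\eta'(y_j)H_j+O(\mathcal I|y_x|).$$
The bounds (20) follow from Young's inequality.

In Steps 4–6 we take $\eta(\sigma)=\sigma^2/2$ and write $e_j=y_j^2/2$.

### Step 4. Interactions between different fields

We show that
$$\|\mathcal I(y^r)\|\lesssim rX^2. \tag{21}$$

First let $r=1$. Then $\|F\|\lesssim Y$ and $\iint|y||H|\le\|\omega y\|\,\|\omega^{-1}H\|\lesssim\Lambda^2$. Hence
$$\iint G\lesssim Y^2+\|\mathcal I\|\,\|y_x\|. \tag{22}$$
For $a_i>a_j$, (19) and (15) give
$$\begin{aligned}\frac d{dt}\iint_{x<x'}e_i(x)e_j(x')\,dx\,dx'={}&-(a_i-a_j)\int e_ie_j+\int(e_iJ_j-e_jJ_i)\\&+O\big(X^2(|M_i|_1+|M_j|_1)\big).\end{aligned}$$
The double integral on the left is $O(X^4)$ at each time. By (20),
$$|e_iJ_j|+|e_jJ_i|\lesssim X\mathcal I\,(|y_x|+|F|)+X\mathcal I^2.$$
Integrate in time and sum over pairs. The speeds are distinct, so
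$$\|\mathcal I\|^2\lesssim X^4+X^2\|\mathcal I\|+X\|\mathcal I\|^2.$$
The norm $\|\mathcal I\|$ is finite because $T<\infty$. For small $X$ this proves (21) when $r=1$.

For general $r$, use $|\mathcal I(y^r)-\mathcal I(y^1)|\lesssim X|y^r-y^1|$ and (16).

### Step 5. The local norm controls the global norm

Let $r=1$. Integrate (19) and use (20)–(22):
$$\sup_t|y|_2^2+\|y_x\|^2\lesssim Y^2+X^2\|y_x\|.$$
Since $X^2\le Y$, we deduce
$$\sup_t|y|_2^2+\|y_x\|^2+\iint G+\sum_j\iint|M_j|\lesssim Y^2. \tag{23}$$

For every $r$ and every bounded Lipschitz function $\phi(x)$, (19) gives
$$\Big[\int\phi\, e_j\,dx\Big]_0^T=\iint\phi'\,(a_je_j+J_j)+\iint\phi M_j. \tag{24}$$
Take $r=1$, $0\le\phi\le1$ and $\phi'=1_{[a,a+1]}$. Since $a_j\ne0$,
$$\|y_j\|^2_{[a,a+1]}\lesssim Y^2+Y\|y_j\|_{[a,a+1]}+X\|y_j\|^2_{[a,a+1]}.$$
Thus $\|y\|_{[a,a+1]}\lesssim Y$ for all $a$.

By (14), (16) and (23), we obtain first $\sup_t|V|_2+\|V_x\|\lesssim Y$, and then $\|V\|_{[a,a+1]}\lesssim Y$. Adding the estimates for the two sides gives $X\lesssim Y$. Absorbing $X^2$, we have
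$$X\lesssim E_0+\Lambda. \tag{25}$$

### Step 6. The incoming flux

Now let
$$r\ge2,\qquad R=r^3,\qquad X\le R^{-1}. \tag{26}$$
By (18) and (21),
$$\|F\|^2+\|\mathcal I\|\,\|y_x\|\lesssim r^{-1}X^2.$$
By (15) and (13),
$$\iint_{x\ge R}|y||H|\lesssim X\int_{R-r}^\infty|h(\cdot,x)|_{L^2(0,T)}\,dx\lesssim e^{-\theta(R-r)}X^2.$$
Therefore $\iint_{x\ge R}G\lesssim r^{-1}X^2$.

Let $a_j<0$. In (24), take $\phi=0$ for $x\le R$ and $\phi'=R^{-1}1_{[R,2R]}$. The term at time $T$ and the dissipative part of $M_j$ have favorable signs, and we drop them. This leaves
$$\frac{|a_j|}{2R}\|y_j\|^2_{[R,2R]}\lesssim E_0^2+r^{-1}X^2+\frac XR\|y_j\|_{[R,2R]}+\frac XR\|y_j\|^2_{[R,2R]}.$$
Hence $R^{-1/2}\|y_j\|_{[R,2R]}\lesssim E_0+r^{-1/2}X$.

By (16), $R^{-1/2}\|V-y\|\lesssim R^{-1/2}rX=r^{-1/2}X$. So every incoming field, on either side, satisfies
$$R^{-1/2}\|l_j^\pm v\|_{\pm[R,2R]}\lesssim E_0+r^{-1/2}X. \tag{27}$$

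### Step 7. The incoming flux controls the local norm

Keep (26). Let $\zeta(x)=\zeta_1(x/R)$, where $\zeta_1$ is smooth, equals $1$ on $[-1,1]$, and is supported in $[-2,2]$. Let $v^\flat=e^{t(\partial_x^2-1)}v(0)$. Its $\mathbb E_T$ norm is $\lesssim E_0$.

The function $U=\zeta(v-v^\flat)$ satisfies $U(0)=0$ and
$$U_t-LU=s\bar u'+g_1+\dots+g_5,$$
where, on $\mathbb R_\pm$,
$$g_1=-(\partial_t-L)(\zeta v^\flat),\qquad g_2=\zeta N_x,\qquad g_3=s(\zeta-1)\bar u',$$
$$g_4=-(B\zeta'v)_x-\zeta'Bv_x+\zeta'(A-A_\pm)v,\qquad g_5=\zeta'A_\pm v.$$

A function $g$ supported in $|x|\le2R$ satisfies $\|g\|_*\lesssim R^{1/2}\|g\|$. Thus
$$\|g_1\|_*\lesssim R^{1/2}E_0,\qquad\|g_2\|_*\lesssim R^{1/2}X^2\le R^{-1/2}X,$$
$$\|g_4\|_*\lesssim R^{1/2}\big(R^{-1}\|v_x\|+R^{-2}\|v\|_{[-2R,2R]}\big)\lesssim R^{-1/2}X.$$
By (11), $\|g_3\|_*\lesssim e^{-\theta R}X$.

For the last term, $\|g_5\|\lesssim R^{-1/2}X$. Since $l_j^\pm g_5=a_j^\pm\zeta'\,l_j^\pm v$, we also have
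$$\int_{\mathbb R_\pm}|l_j^\pm g_5(\cdot,x)|_{L^2(0,T)}\,dx\lesssim R^{-1/2}\|l_j^\pm v\|_{\pm[R,2R]}.$$
The norm $\|g_5\|_*$ contains this integral only for incoming fields, and for those (27) applies. Corollary 4 now gives
$$\|PU\|_{\rm loc}\lesssim R^{1/2}E_0+r^{-1/2}X.$$
Moreover, $\|v-U\|_{\rm loc}\lesssim E_0+e^{-\theta R}X$.

The unstable part $z=\Pi_uv$ solves the finite-dimensional equation $\dot z=Lz+\Pi_uN_x$. Solving it backward from $T$ gives $\|z\|_{\rm loc}\lesssim|z(T)|_2+X^2$.

Since $v=PU+P(v-U)+z$, these estimates bound $\Lambda$. Inserting the result in (25), we find
$$X\le C\big(R^{1/2}E_0+|z(T)|_2+r^{-1/2}X\big),$$
with $C$ independent of $r$. Fix $r$ so that $Cr^{-1/2}\le1/2$. Then fix $\varepsilon_1\le r^{-3}$ small enough for the preceding steps. This proves Proposition 5. ∎

## 5. Convergence in $H^1$

**Proposition 6.** *If a global solution satisfies $|v(t)|_{H^1}\le\delta_1$ for all $t\ge0$, then (3) holds.*

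*Proof.* By Proposition 5, the estimates of §4 hold uniformly in $T$. In particular $s\in L^2(0,\infty)$, which gives $\alpha(t)=o(\sqrt t)$.

By (4) and (11), $v_t\in L^2((0,\infty)\times\mathbb R)$. Hence $|v_x|_2^2$ and its time derivative $-2\langle v_t,v_{xx}\rangle$ are both integrable. So $|v_x(t)|_2\to0$, and therefore $|v(t)|_\infty\to0$.

By (16), it remains to prove $|y(t)|_2\to0$ for $r=1$, on each side. We know that $|y(t)|_\infty\to0$. By (23), $G\in L^1((0,\infty)\times\mathbb R)$.

Choose $\eta$ as in Step 3, with $\eta''$ compactly supported and equal to $1$ on $[-1,1]$. For $\nu>0$ put $\eta_\nu(\sigma)=\nu^2\eta(\sigma/\nu)$. This function is admissible in Step 3, equals $\sigma^2/2$ for $|\sigma|\le\nu$, and satisfies
$$0\le\eta_\nu(\sigma)\le\min\big(\sigma^2/2,\ C\nu|\sigma|\big).$$
For large $t$ we have $|y(t)|_\infty\le\nu$. Integrating (19) from a time $t_0$ therefore gives
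$$\limsup_{t\to\infty}\tfrac12|y_j(t)|_2^2\le\int\eta_\nu(y_j(t_0))\,dx+C\int_{t_0}^\infty\!\!\int G\,dx\,dt,$$
with $C$ independent of $\nu$. The first term tends to zero as $\nu\to0$, by dominated convergence. Then let $t_0\to\infty$.

Thus $|v(t)|_{H^1}\to0$, and $\dot\alpha\to0$ by (5). ∎

## 6. Proof of Theorem 1

**Lemma 7 (trapping).** *Let $\mathcal W\subset\mathcal H$. Suppose that $S(v)\in\mathcal W$ for all small $v\in\mathcal W$, and that $|\Pi_uv|_2=o(|v|_{H^1})$ as $v\to0$ in $\mathcal W$. If $v[u_0]\in\mathcal W$ and $d(u_0)$ is small enough, depending on $\mathcal W$, then the solution is global and $d(u(t))\le Cd(u_0)$ for all $t\ge0$.*

*Proof.* Suppose that $v(i)\in\mathcal W$ and $|v(i)|_{H^1}\le2C_1E_0$ for the integers $0\le i\le m$. By Lemma 2, the solution exists on $[0,m+1]$, with $|v|_{H^1}\le CE_0\le\delta_1$. Also $v(m+1)=S(v(m))\in\mathcal W$. For small $E_0$, Proposition 5 and the tangency assumption give
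$$|v(m+1)|_{H^1}\le C_1E_0+\tfrac12|v(m+1)|_{H^1}.$$
This closes the induction. ∎

We use the classical center stable (pseudostable) manifold theorem for maps [I, LW], in the following form.

> Let $S$ be $C^{\kappa+1}$, $1\le\kappa<\infty$, near a fixed point $0$ of a Hilbert space $\mathcal H_c\oplus\mathcal H_u$. Suppose that $DS(0)$ preserves the splitting, with spectrum in $\{|z|\le1\}$ on $\mathcal H_c$ and in $\{|z|>1\}$ on $\mathcal H_u$. Then there are a ball $\mathcal O_\kappa$ about $0$ and a $C^\kappa$ graph $\mathcal W_\kappa$ over $\mathcal H_c$, tangent to $\mathcal H_c$ at $0$, such that $S(\mathcal W_\kappa\cap\mathcal O_\kappa)\subset\mathcal W_\kappa$. Every point whose forward orbit stays in $\mathcal O_\kappa$ lies in $\mathcal W_\kappa$.

This applies to $S|_{\mathcal H}$ for every finite $\kappa\le k$, with $\mathcal H_c=\mathcal H\cap\Sigma_{cs}$ and $\mathcal H_u=\Sigma_u$. Indeed, $DS(0)^m=(I-\Pi_0)e^{mL}$ grows subexponentially on $\mathcal H_c$ and equals $e^{mL}$ on $\Sigma_u$. Each $\mathcal W_\kappa$ satisfies the hypotheses of Lemma 7.

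**Proof of (a).** Choose $\delta$ so small that, when $d(u)\le\delta$, Lemma 2 applies, $v[u]\in\mathcal O_1$ and $|v[u]|_{H^1}\le\delta_1$.

If $u_0\in\mathcal M$, then the $S$-orbit of $v[u_0]$ stays in $\mathcal O_1$, so $v[u_0]\in\mathcal W_1$. For small $\varepsilon$, Lemma 7 gives the converse. Thus
$$\mathcal M=\{u_0:\ d(u_0)<\varepsilon,\ v[u_0]\in\mathcal W_1\}, \tag{28}$$
and $d(u(t))\le Cd(u_0)$ for data in $\mathcal M$.

Proposition 5 now gives $X(T)\le Cd(u_0)$ for every $T$. Estimate (2) follows from this, (11), and Sobolev's inequality on unit intervals. Proposition 6 gives (3). The last assertion of (a) holds because, by Lemma 2, a solution continues as long as $d<\delta$.

**Proof of (b).** Translation invariance is clear from the definition. If $p=0$, then $\mathcal W_1=\mathcal H$, and (28) gives $\mathcal M=\{d<\varepsilon\}$.

Fix a finite $\kappa\le k$. The ball $\mathcal O_\kappa$ may shrink as $\kappa$ grows, so we use convergence to reach it. A fixed translation is an affine isometry of $\bar u+H^1$. It therefore suffices to work near a point $\bar u+v_0\in\mathcal M$ with $v_0\in\mathcal H$ and $|v_0|_{H^1}\le C\varepsilon$.

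By (a), $S^m(v_0)\to0$. We claim that, for a large fixed $m$ and all $w\in H^1$ near $v_0$,
$$\bar u+w\in\mathcal M\iff S^m(w)\in\mathcal W_\kappa. \tag{29}$$
By continuity, the solution with data $\bar u+w$ has $d<\delta$ on $[0,m]$, and $S^m(w)$ is as small as we wish. If $S^m(w)\in\mathcal W_\kappa$, Lemma 7 keeps $d<\delta$ afterward. Conversely, if $\bar u+w\in\mathcal M$, then $S^m(w)\in\mathcal W_1$. By Lemma 7 its orbit stays in $\mathcal O_\kappa$, so it lies in $\mathcal W_\kappa$. This proves (29).

Next we check transversality. Choose equivalent norms and numbers $1<\nu_1<\nu_2$ such that $DS(0)$ has norm at most $\nu_1$ on $\mathcal H_c$ and expands $\Sigma_u$ by at least $\nu_2$. For all small $v$, the derivative $DS(v)$ maps nonzero vectors of the cone
$$\{w_c+w_u\in\mathcal H_c\oplus\Sigma_u:\ |w_c|\le|w_u|\}$$
to nonzero vectors of that cone. This holds along the whole orbit of $v_0$ if $\varepsilon$ is small, independently of $\kappa$.

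So $DS^m(v_0)\Sigma_u$ is a $p$-dimensional subspace of the cone. For large $m$, the tangent space of $\mathcal W_\kappa$ at $S^m(v_0)$ is close to $\mathcal H_c$, and the two spaces are complementary. Hence $S^m$ is transverse to $\mathcal W_\kappa$ at $v_0$.

By (29), $\mathcal M$ is a $C^\kappa$ submanifold of codimension $p$ near $\bar u+v_0$. This holds for every finite $\kappa\le k$. At $v_0=0$ the tangent space is
$$\{w:(I-\Pi_0)e^{mL}w\in\mathcal H_c\}=\Sigma_{cs}.$$

**Proof of (c).** Apply Lemma 7 to $\mathcal W=\{v\in\mathcal H:\bar u+v\in\mathcal N\}$. This gives the inclusion. If $\mathcal N$ is a center stable manifold, then near $\bar u$ both $\mathcal N$ and $\mathcal M$ are graphs over a neighborhood of $0$ in $\Sigma_{cs}$. The inclusion is then locally an equality. ∎

## 7. Sharpness

The Burgers equation $u_t+uu_x=u_{xx}$, with $\bar u=-\tanh(x/2)$, satisfies our hypotheses with $p=0$.

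**Proposition 8.**

1. *For this shock and each $\gamma\in(0,\frac12)$, there are arbitrarily small $H^1$ perturbations with $\alpha(t)\ge ct^\gamma$ for large $t$, where $c>0$.*
2. *For this shock, the convergence $d(u(t))\to0$ is not uniform on any $H^1$ ball about $\bar u$.*
3. *There is an overcompressive shock satisfying (H0)–(H3) and (D1), with $p=0$, a two-parameter family of profiles and a double Evans zero at $0$, for which $d(u(t))\to\infty$ for some arbitrarily small $H^1$ perturbations.*

*Proof.* (1) Let $m$ solve $m_t+m_x=m_{xx}$ with $m(0,x)=\exp\big(\nu(1+x^2)^{\gamma/2}\big)$, where $\nu>0$ is small. The Cole–Hopf transformation gives the Burgers solution
$$u=-2\partial_x\log\big(e^{x/2}+e^{-x/2}m\big)=-\tanh\frac{x-\log m}2-\frac{2m_x}{e^x+m}.$$
Since $\gamma<1/2$, we have $|u(0)-\bar u|_{H^1}=O(\nu)$. Positivity of the heat kernel gives $|m_x|\le\nu m$ for all $t$.

The value $u(t,\alpha(t))=v(t,0)$ is small, so $|\alpha(t)-\log m(t,\alpha(t))|\le1$. Jensen's inequality in the heat kernel formula gives
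$$\log m(t,x)\ge\nu\big(|x-t|^\gamma-Ct^{\gamma/2}\big).$$
Since $\alpha=o(\sqrt t)$, it follows that $\alpha(t)\ge\nu t^\gamma/2$ for large $t$.

(2) Take a small nonzero $\varphi\in C_c^\infty(1,2)$, and put $w^R(t,x)=R^{-1/2}\varphi((x+t)/R)$. On any fixed time interval, $\bar u+w^R$ solves the equation up to an error that tends to zero in $L^2$ as $R\to\infty$. By the $L^2$ energy estimate, the exact solution $u^R$ with the same data satisfies $|u^R(t)-\bar u-w^R(t)|_2\to0$. The support of $w^R(t)$ escapes to infinity, so
$$\liminf_{R\to\infty}d(u^R(t))\ge|\varphi|_2\quad\text{for every }t.$$

(3) Take two uncoupled Burgers equations, with $\bar u=(-\tanh(x/2),\,-2\tanh x)$. Then $A_\pm=\mp\operatorname{diag}(1,2)$. The Evans function is the product of the scalar ones, and the two components can be translated independently. Perturb only the first component, as in (1). The distance between the two layers tends to infinity, and hence so does $d(u(t))$. ∎

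## References

[A] S. Angenent, *Nonlinear analytic semiflows*, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990).

[BC] P. Blochas, J. Cheng, *Viscous destabilization for large shocks of conservation laws*, preprint (2025).

[dS] L. de Simon, *Un'applicazione della teoria degli integrali singolari allo studio delle equazioni differenziali lineari astratte del primo ordine*, Rend. Sem. Mat. Univ. Padova 34 (1964).

[G] J. Goodman, *Nonlinear asymptotic stability of viscous shock profiles for conservation laws*, Arch. Rational Mech. Anal. 95 (1986).

[He] D. Henry, *Geometric Theory of Semilinear Parabolic Equations*, Lecture Notes in Math. 840 (1981).

[HHLX] M. He, F. Huang, L. Liu, L. Xu, *Asymptotic stability and $L^p$ time-decay rates of rarefaction waves for systems of viscous conservation laws*, arXiv:2611.03732.

[HZ] P. Howard, K. Zumbrun, *Stability of undercompressive shock profiles*, J. Differential Equations 225 (2006).

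[I] M. C. Irwin, *A new proof of the pseudostable manifold theorem*, J. London Math. Soc. 21 (1980).

[KK] G. Kreiss, H.-O. Kreiss, *Stability of systems of viscous conservation laws*, Comm. Pure Appl. Math. 51 (1998).

[KMV] Y.-S. Kwon, J. Meng, A. Vasseur, *$a$-contraction applied to the time-asymptotic stability of weak shocks for a general 1-D viscous system*, arXiv:2611.01258.

[KVW] M.-J. Kang, A. Vasseur, Y. Wang, *Time-asymptotic stability of composite waves of viscous shock and rarefaction for barotropic Navier–Stokes equations*, Adv. Math. 419 (2023).

[LPS] Y. Latushkin, J. Prüss, R. Schnaubelt, *Center manifolds and dynamics near equilibria of quasilinear parabolic systems with fully nonlinear boundary conditions*, Discrete Contin. Dyn. Syst. Ser. B 9 (2008).

[LW] R. de la Llave, C. E. Wayne, *On Irwin's proof of the pseudostable manifold theorem*, Math. Z. 219 (1995).

[MaZ] C. Mascia, K. Zumbrun, *Stability of large-amplitude viscous shock profiles of hyperbolic-parabolic systems*, Arch. Rational Mech. Anal. 172 (2004).

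[MeZ] G. Métivier, K. Zumbrun, *Large viscous boundary layers for noncharacteristic nonlinear hyperbolic problems*, Mem. Amer. Math. Soc. 175 (2005).

[VWZ] A. Vasseur, Y. Wang, J. Zhang, *$L^2$-contraction and asymptotic stability of large shock for scalar viscous conservation laws*, arXiv:2509.02965.

[YZ] Z. Yang, K. Zumbrun, *Orbital stability of undercompressive viscous shock waves under $L^1\cap H^4$ perturbation*, arXiv:2501.18789.

[Z] K. Zumbrun, *Center stable manifolds for quasilinear parabolic PDE and conditional stability of nonclassical viscous shock waves*, arXiv:0811.2788.

[Z2] K. Zumbrun, *Conditional stability of unstable viscous shocks*, arXiv:0811.1193; *Conditional stability of unstable viscous shock waves in compressible gas dynamics and MHD*, arXiv:0902.2153.

[ZH] K. Zumbrun, P. Howard, *Pointwise semigroup methods and stability of viscous shock waves*, Indiana Univ. Math. J. 47 (1998).
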